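# The high density limit of the stationary Schrödinger–Poisson system: exact error terms in one dimension and complete asymptotics in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hajj and Ben Abdallah proved that, at high density, the one-dimensional Schrödinger–Poisson system with Boltzmann statistics is exponentially close to a one-level boundary layer. We find the exact leading terms of both errors in their theorem. We then treat smooth domains in every dimension, a case they left open, and expand the potential to all orders. In dimension at least two, the charge spreads uniformly over the grounded boundary and infinitely many levels remain occupied. The limiting state is the Gibbs state of the unique Schrödinger operator on that boundary whose heat kernel at time one equals 1 on the diagonal. To construct this operator, we prove that every smooth positive function on a closed manifold is such a diagonal for a unique smooth potential.

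## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$ be bounded, connected and smooth, and let $\Gamma$ be a nonempty union of components of $\partial\Omega$. If $d=1$, then $\Gamma$ carries counting measure and $\Delta_\Gamma=0$.

Let $H_V=-\Delta+V$ with Dirichlet conditions on $\partial\Omega$. Denote its eigenvalues by $\mathcal E_1<\mathcal E_2\le\cdots$ and its real orthonormal eigenfunctions by $\varphi_p$. The occupation numbers and the density are
$$\lambda_p=\frac{e^{-\mathcal E_p}}{\sum_q e^{-\mathcal E_q}},\qquad n[V]=|\Gamma|\sum_p\lambda_p\varphi_p^2 .$$
We study, as $\varepsilon\to0$, the solution $V_\varepsilon$ of
$$-\varepsilon^3\Delta V=n[V],\qquad V=0\ \text{on }\Gamma,\qquad \partial_{\rm n}V=0\ \text{on }\partial\Omega\setminus\Gamma. \tag{1}$$
The factor $|\Gamma|$ only rescales $\varepsilon$. The *one-level model* replaces $n[V]$ by $\tilde n[V]=|\Gamma|\varphi_1^2$. Its solution is denoted by $\tilde V_\varepsilon$.

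### 1.2 Previous results

Nier [11, 12] proved well-posedness of such systems for $d\le3$ by convexity. El Hajj and Ben Abdallah [7, Theorem 1.1 and its proof] showed that the half-line problem
$$-\psi''+U\psi=E\psi,\quad -U''=\psi^2,\quad U(0)=\psi(0)=0,\quad U'\in L^2(\mathbb R_+), \tag{2}$$
where $\psi>0$ is the normalized ground state, has a unique solution. They also showed that $U$ is increasing and $0<E<U_\infty:=U(\infty)$.

Their main theorem [7, Theorem 1.2] concerns $\Omega=(0,1)$ and $\Gamma=\{0\}$. It states that, for some unspecified $c>0$,
$$\|V_\varepsilon-\tilde V_\varepsilon\|_{H^1}=O(e^{-c/\varepsilon^2}),\qquad \|\tilde V_\varepsilon-\varepsilon^{-2}U(\cdot/\varepsilon)\|_{H^1}=O(e^{-c/\varepsilon}). \tag{3}$$
To my knowledge this is the best existing result on this limit. The case $\Gamma=\{0,1\}$ is left open in [7, §5.2], as is the multidimensional case, including the location of the electrons along the boundary. Curvature expansions are known for classical Poisson–Boltzmann equations [9], which involve no spectral problem.

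We also need the quantum moment problem of Degond and Ringhofer [5], which asks for a Gibbs state with prescribed density. Méhats and Pinaud [10] solved it on the circle, and Sutter et al. [13] treated a many-body version there. Duboscq and Pinaud [6] characterized the constrained free energy minimizer on $\mathbb R^d$ by a self-consistent equation. These results do not provide a smooth potential on a closed manifold of dimension at least two.

### 1.3 New results

The number $U_\infty$ is finite. Put
$$\kappa=\sqrt{U_\infty-E},\qquad a=\lim_{\xi\to\infty}e^{\kappa\xi}\psi(\xi)>0,\qquad I=\int_0^\infty\xi\,U'(\xi)^2\,d\xi .$$

**Theorem 1 (exact form of (3)).** *Let $\Omega=(0,1)$ and $\Gamma=\{0\}$. Define $\Theta$ by*
$$-\Theta''(z)=2\sum_{p\ge1}e^{-\pi^2p^2}\sin^2(p\pi z),\qquad\Theta(0)=\Theta'(1)=0 .$$
*Then, with $o(1)$ understood in $H^1(0,1)$,*
$$V_\varepsilon-\tilde V_\varepsilon=\varepsilon^{-3}e^{-\kappa^2/\varepsilon^2}\big(\Theta+o(1)\big), \tag{4}$$
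$$\tilde V_\varepsilon(z)-\varepsilon^{-2}U(z/\varepsilon)=-a^2\varepsilon^{-4}e^{-2\kappa/\varepsilon}\big(2z-z^2+o(1)\big). \tag{5}$$
*Moreover $\lambda_{p+1}\sim e^{-\kappa^2/\varepsilon^2-\pi^2p^2}$ for each $p\ge1$.*

The proof shows that the potential $U$ has exactly one bound state. This fact was reported on numerical grounds in [2].

**Theorem 2 (smooth moment problem).** *Let $\Gamma$ be any closed Riemannian manifold, and put $\mathcal N(W)(s)=e^{-(-\Delta_\Gamma+W)}(s,s)$. Then $\mathcal N$ is a bijection from $C^\infty(\Gamma;\mathbb R)$ onto the smooth positive functions. Each derivative $\mathcal N'(W)$ is a bijection of $C^\infty(\Gamma;\mathbb R)$.*

For $\Gamma\subset\partial\Omega$, define
$$W=\mathcal N^{-1}(1),\qquad A_0=-\Delta_\Gamma+W .$$
In a collar $\{t<2t_0\}$ of $\Gamma$, we use as coordinates the nearest point $s\in\Gamma$ and the distance $t$ to $\Gamma$. Then $dx=J\,ds\,dt$ with $J=1-tK(s)+O(t^2)$, where $K$ is the sum of the principal curvatures. Fix a smooth cutoff $0\le\chi(t)\le1$, supported in the collar and equal to 1 for $t\le t_0$. Define $\mathcal U:L^2(\Gamma)\to L^2(\Omega)$ by
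$$\mathcal Uf=\chi(t)(\varepsilon J)^{-1/2}\psi(t/\varepsilon)f(s).$$
A bar denotes the mean over $\Gamma$. Let $\mathcal S$ be the space of smooth functions on $\Gamma\times[0,\infty)$ that decrease rapidly with all their derivatives.

**Theorem 3 (every dimension).** *Let $d\ge1$.*

*(a) There are $u_j\in\mathcal S$ and harmonic functions $v_j\in C^\infty(\overline\Omega)$, with $u_0=U-U_\infty$ and $v_0=U_\infty$, such that for all $N$ and $k$,*
$$\Big\|V_\varepsilon-\sum_{j=0}^N\varepsilon^{j-2}\big(v_j+\chi(t)u_j(s,t/\varepsilon)\big)\Big\|_{C^k(\overline\Omega)}=O(\varepsilon^{N-1-k}).$$

*(b) Uniformly in $s\in\Gamma$, the surface density satisfies*
$$\int_0^{t_0}n[V_\varepsilon]\,J\,dt=1-\varepsilon\frac IE\big(K(s)-\overline K\big)+O(\varepsilon^2).$$

*(c) In trace norm,*
$$\frac{e^{-H_{V_\varepsilon}}}{\operatorname{Tr}e^{-H_{V_\varepsilon}}}=\frac1{|\Gamma|}\,\mathcal Ue^{-A_0}\mathcal U^*+O(\varepsilon).$$
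*In particular, the occupation numbers converge to the eigenvalues of $|\Gamma|^{-1}e^{-A_0}$, completed by zeros if $d=1$.*

*(d) Suppose $d\ge2$ and $\Gamma$ is connected. Then $V_\varepsilon-\tilde V_\varepsilon$ converges locally uniformly in $\Omega$ to the harmonic function with value $\frac{U_\infty}{E}(W-\overline W)$ on $\Gamma$ and zero normal derivative on $\partial\Omega\setminus\Gamma$.*

Thus the electrons do not concentrate at points of extremal curvature. For $d\ge2$, every occupation number has a positive limit. If $\Gamma$ is one curve of length $\ell$, these limits are proportional to $e^{-(2\pi k/\ell)^2}$, $k\in\mathbb Z$. For $d=1$ and $\Gamma=\{0,1\}$, both $\lambda_1$ and $\lambda_2$ tend to $1/2$.

The limit in (d) vanishes exactly when $e^{\Delta_\Gamma}(s,s)$ is constant. By the small-time heat expansion, this fails for a large nonspherical ellipsoid in $\mathbb R^3$. So the first difference in (3), which is exponentially small for $d=1$, need not even tend to zero for $d=3$.

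## 2. Well-posedness and stability

Call a family of smooth functions *tempered* if each $C^k$ norm is bounded by some power of $1/\varepsilon$. Call it *negligible* if each $C^k$ norm is $O(\varepsilon^\infty)$. By interpolation, a tempered family with $L^2$ norm $O(\varepsilon^\infty)$ is negligible.

On $\Omega$, or on a closed manifold, iterating the $L^q$ and Schauder estimates gives
$$\begin{aligned}\|\varphi_p\|_{C^{1,1/2}}&\le C(1+\|V\|_\infty+|\mathcal E_p|)^C,\\ \|\varphi_p\|_{C^{k+2,1/2}}&\le C_k(1+\|V\|_{C^{k,1/2}}+|\mathcal E_p|)^{C_k}.\end{aligned} \tag{6}$$
We sum such bounds over $p$ using Weyl's law and $|\mathcal E_p[V]-\mathcal E_p[0]|\le\|V\|_\infty$.

Up to the factor $|\Gamma|$, the densities $n$ and $\tilde n$ are the derivatives of the concave functions $-\log\operatorname{Tr}e^{-H_V}$ and $\mathcal E_1[V]$. This gives the monotonicity used by Nier:
$$\int(n[V]-n[P])(V-P)\le0,\qquad\text{and likewise for }\tilde n. \tag{7}$$

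**Lemma 4.** *For $0<\varepsilon\le1$, problem (1) has a unique solution in $H^1\cap L^\infty$, and the family $V_\varepsilon$ is tempered. Suppose $P_\varepsilon$ is tempered, satisfies the boundary conditions, and*
$$\|n[P_\varepsilon]+\varepsilon^3\Delta P_\varepsilon\|_{L^1}=O(\varepsilon^\infty).$$
*Then $V_\varepsilon-P_\varepsilon$ is negligible. The same statements hold for the one-level model.*

*Proof.* Let $\rho\ge0$ be bounded with $\int\rho=|\Gamma|$, and solve $-\varepsilon^3\Delta V=\rho$ with the boundary conditions of (1). Then $V\ge0$ and $\|V\|_{L^1}\le C\varepsilon^{-3}$. A fixed test function gives $\mathcal E_1\le C\varepsilon^{-3}$. Since $\lambda_p\le e^{-\varepsilon^3(\mathcal E_p-\mathcal E_1)}$, comparison with the free heat kernel gives
$$n[V](x)\le Ce^{-\varepsilon^3H_V}(x,x)\le C_0\varepsilon^{-3d/2}.$$
Hence $\rho\mapsto n[V]$ preserves the closed convex set $\{0\le\rho\le C_0\varepsilon^{-3d/2},\ \int\rho=|\Gamma|\}\subset L^1$. It is continuous and compact there, because $\rho\mapsto V\in C(\overline\Omega)$ is. Schauder's fixed point theorem gives a solution, and (7) gives uniqueness. Alternating (6) with elliptic estimates for (1) shows that $V_\varepsilon$ is tempered.

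For $w=V_\varepsilon-P_\varepsilon$, inequality (7) yields
$$\varepsilon^3\|\nabla w\|_2^2\le\|n[P_\varepsilon]+\varepsilon^3\Delta P_\varepsilon\|_1\|w\|_\infty=O(\varepsilon^\infty).$$
Poincaré's inequality and interpolation finish the proof. The argument for $\tilde n$ is identical. ∎

## 3. The half-line problem

Since $E<U_\infty$, the function $\psi$ decays exponentially. Therefore $U_\infty=\int\xi\psi^2<\infty$, and $Q=U_\infty-U$ satisfies
$$Q(\xi)=\int_\xi^\infty(\zeta-\xi)\psi(\zeta)^2d\zeta,\qquad Q''=\psi^2,\qquad\psi''=(\kappa^2-Q)\psi .$$
Standard ODE asymptotics give $\psi\sim ae^{-\kappa\xi}$ with $a>0$, and $b:=\psi'/\psi\to-\kappa$. The functions $\psi$ and $Q$ decay exponentially with all their derivatives.

Let $h=-\partial_\xi^2+U-E$ on $L^2(\mathbb R_+)$, with a Dirichlet condition. The next proof combines the Darboux–Crum transformation [4] with log-concavity.

**Proposition 5.** *Let $y_0''=-Qy_0$, $y_0(0)=0$, $y_0'(0)=1$. Then $y_0$ has exactly one positive zero, and*
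$$c_*:=y_0'(\infty)=1-\int_0^\infty Qy_0<0.$$
*Consequently $\operatorname{spec}h=\{0\}\cup[\kappa^2,\infty)$.*

*Proof.* The expression $\psi'^2-(\kappa^2-Q)\psi^2-\frac12Q'^2$ has derivative zero and vanishes at infinity. Hence
$$b'=\kappa^2-Q-b^2=-\frac{Q'^2}{2Q''}<0,$$
so $\psi^2$ is log-concave.

The tail integral $F$ of a positive log-concave function $f$ is log-concave, because $F(\xi)/f(\xi)=\int_0^\infty f(\xi+r)/f(\xi)\,dr$ is nonincreasing. Applying this twice shows that $Q$ is log-concave, that is, $Q'^2\ge QQ''$.

Put $g=y_0'-by_0$. Direct differentiation gives
$$(\psi g)'=-\kappa^2\psi y_0,\qquad g''=(-Q-2b')g=\Big(\frac{Q'^2}{Q''}-Q\Big)g .$$
By the first identity, $g(0+)=0$ and $g<0$ near 0. By the second, $g$ is concave while it is negative. Thus $g$ stays negative and tends to $-\infty$.

At any positive zero of $y_0$ we have $y_0'=g<0$, so there is at most one such zero. The exponential decay of $Q$ gives $y_0=c_*\xi+O(1)$ and $y_0'\to c_*$. If $c_*\ge0$, then $g$ would be bounded below. Hence $c_*<0$, and $y_0$ has exactly one positive zero. The spectral statement follows from Sturm oscillation theory. ∎

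Write $h^{-1}$ for the inverse of $h$ on $\psi^\perp$, extended by zero on $\psi$. Let $\mathcal S_+$ be the Schwartz space of $[0,\infty)$. The operator $h^{-1}$ acts continuously on $\mathcal S_+$. Indeed, $y=h^{-1}F$ is bounded and solves $(-\partial^2+\kappa^2)y=Qy+F-\langle\psi,F\rangle\psi$.

The linearization of (2) is
$$\mathcal Lw=-w''+2\psi\,h^{-1}(\psi w).$$

**Lemma 6.** *For $F\in\mathcal S_+$, the equation $\mathcal Lw=F$ has a unique solution $w=\mathcal L^{-1}F$ with $w(0)=0$ and $w'\in L^2$. The map $F\mapsto w-w(\infty)$ is continuous on $\mathcal S_+$, and $\mathcal L^{-1}$ is symmetric. Moreover,*
$$Z:=\mathcal L^{-1}(\psi^2)=\tfrac13(2U+\xi U'),\qquad\langle\psi^2,Z\rangle=\tfrac23E. \tag{8}$$

*Proof.* Since $|w(\xi)|\le\sqrt\xi\,\|w'\|_2$ and $h^{-1}\ge0$, the form $\|w'\|_2^2+2\langle\psi w,h^{-1}(\psi w)\rangle$ is bounded and coercive for the norm $\|w'\|_2$. The Lax–Milgram theorem gives existence, uniqueness and symmetry. The equation then gives $w''\in\mathcal S_+$, continuously in $F$.

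The potential $U_\sigma(\xi)=\sigma^{2/3}U(\sigma^{1/3}\xi)$ has normalized ground state $\psi_\sigma=\sigma^{1/6}\psi(\sigma^{1/3}\xi)$, with eigenvalue $\sigma^{2/3}E$. It satisfies $-U_\sigma''=\sigma\psi_\sigma^2$. Differentiating at $\sigma=1$ gives (8). ∎

## 4. Proof of Theorem 1

Put $M=1/\varepsilon$ and $V^0=\varepsilon^{-2}U(\cdot/\varepsilon)$.

**Step 1: the excited states of $H_{V^0}$.** The eigenvalues of $H_{V^0}$ are $M^2U_\infty+\nu_p$, where the numbers $\nu_p/M^2$ are the Dirichlet eigenvalues of $-\partial^2-Q$ on $(0,M)$. By Proposition 5 and Sturm's theorem, exactly one $\nu_p$ is negative when $M$ is large.

For $k^2=\nu/M^2$, the solution of $-y''-Qy=k^2y$ with $y(0)=0$ and $y'(0)=1$ satisfies
$$y(\xi)=\frac{\sin k\xi}{k}-\int_0^\xi\frac{\sin k(\xi-\zeta)}kQ(\zeta)y(\zeta)\,d\zeta .$$
For $\nu$ in a bounded subset of $\mathbb C$, Gronwall's lemma gives $|y(\xi)|\le C\xi$ on $[0,M]$. Also $y\to y_0$ locally uniformly. By dominated convergence,
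$$\frac{y(Mz)}M\longrightarrow c_*\frac{\sin(\sqrt\nu\,z)}{\sqrt\nu},$$
uniformly for $z\in[0,1]$ and locally uniformly in $\nu$. Since $c_*\ne0$, Hurwitz's theorem at $z=1$ gives
$$\mathcal E_{p+1}=M^2U_\infty+\pi^2p^2+o(1),\qquad\varphi_{p+1}^2\to2\sin^2(p\pi z)\ \text{ in }L^1. \tag{9}$$

The Dirichlet operator $-\partial^2-2Q$ on $\mathbb R_+$ has a finite number $p_0$ of negative eigenvalues. Writing $-\partial^2-Q=\frac12(-\partial^2)+\frac12(-\partial^2-2Q)$ and using min–max gives
$$\mathcal E_{p+p_0}\ge M^2U_\infty+\pi^2p^2/2\qquad(p\ge1). \tag{10}$$

**Step 2: the ground state of $H_{V^0}$.** Let $\eta>0$ be the lowest Dirichlet eigenvalue of $h$ on $(0,M)$. Cutting off $\psi$ shows that $\eta\to0$. Write the eigenfunction as $\psi f$ with $f(0)=1$. Then $f(M)=0$ and
$$1-f(\xi)=\eta\int_0^\xi\psi(\zeta)^{-2}\Big(\int_0^\zeta\psi^2f\Big)d\zeta .$$
Thus $0\le f\le1$ and $1-f\le C\eta e^{2\kappa\xi}$. In particular, the inner integral tends to 1 as $\zeta\to\infty$ with $\zeta\le M$. It follows that
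$$1-f(\xi)\sim\frac{\eta e^{2\kappa\xi}}{2\kappa a^2}\qquad(\xi\to\infty,\ \xi\le M).$$
Taking $\xi=M$ gives $\eta\sim2\kappa a^2e^{-2\kappa M}$, so
$$\mathcal E_1=M^2E+o(1). \tag{11}$$
We also obtain that $e^{2\kappa M}\psi^2(1-f^2)$ is uniformly bounded, and that it tends to $2a^2$ at $\xi=Mz$ for each $0<z<1$.

For $P\in H^1(0,M)$ with $P(0)=0$, let $\phi_P$ be the positive normalized Dirichlet ground state of $-\partial^2+P$. Define the residual
$$r_P(\xi)=\int_\xi^M\phi_P^2-P'(\xi).$$
Since $U'=\int_\xi^\infty\psi^2$ and $\|\psi f\|_2^2=1+O(Me^{-2\kappa M})$, we have
$$r_U(\xi)=-\int_\xi^M\psi^2(1-f^2)+O\big(e^{-2\kappa M}(1+Me^{-2\kappa\xi})\big).$$
Therefore
$$\frac{r_U(Mz)}{Me^{-2\kappa M}}\longrightarrow-2a^2(1-z)\quad\text{in }L^2(0,1). \tag{12}$$

**Step 3: the residual determines the error.** Put $\tilde U=\varepsilon^2\tilde V_\varepsilon(\varepsilon\,\cdot)$ and $w=\tilde U-P$. Since $r_{\tilde U}=0$,
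$$w'=r_P+q,\qquad q(\xi)=\int_\xi^M(\phi_{\tilde U}^2-\phi_P^2).$$
Integration by parts and (7) give $\langle q,w'\rangle\le0$. Hence
$$\|w'\|_2\le\|r_P\|_2,\qquad\|q\|_2^2\le-\langle q,r_P\rangle. \tag{13}$$
Taking $P=U$ shows that $\|\tilde U-U\|_\infty$ is exponentially small.

The same argument applies to the full density. By (9)–(11), its residual at $U$ differs from $r_U$ by $O(e^{-\kappa^2M^2})$. Thus $\|V_\varepsilon-V^0\|_\infty\to0$. The eigenvalues in (9) are separated, so (9) and (11) also hold for $H_{V_\varepsilon}$. So does (10), up to an error $o(1)$ that is uniform in $p$.

*Claim.* Suppose $\|P-U\|_\infty\to0$ and $r_P(M\cdot)/\alpha_M$ converges in $L^2(0,1)$ for some numbers $\alpha_M>0$. Then $w'(M\cdot)/\alpha_M$ has the same limit.

For both $P$ and $\tilde U$, the first two eigenvalues tend to $E$ and $U_\infty$. The ground states are bounded in $H^1$, and the maximum principle gives $\phi_P,\phi_{\tilde U}\le Ce^{-\kappa\xi/2}$. The spectral gap gives
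$$\|\phi_{\tilde U}-\phi_P\|_2\le C\|w\phi_P\|_2\le C\|w'\|_2.$$
Hence $|q(\xi)|\le Ce^{-\kappa\xi/2}\|r_P\|_2$. By (13),
$$\|q\|_2^2\le C\|r_P\|_2\int_0^Me^{-\kappa\xi/2}|r_P|\,d\xi=o(M\alpha_M^2).$$
The last equality holds because $\sqrt Me^{-\kappa Mz/2}$ tends weakly to zero in $L^2(0,1)$. This proves the claim.

**Step 4: conclusion.** Derivatives in the original variables are $\varepsilon^{-3}$ times derivatives in the scaled ones. The claim with $P=U$, together with (12), therefore proves (5).

For $H_{V_\varepsilon}$, statements (9)–(11) give $e^{\kappa^2M^2}\lambda_{p+1}\to e^{-\pi^2p^2}$, with a summable majorant. Now take $P=\varepsilon^2V_\varepsilon(\varepsilon\,\cdot)$. Then
$$e^{\kappa^2M^2}r_P(Mz)=e^{\kappa^2M^2}\sum_{p\ge2}\lambda_p\int_z^1(\varphi_1^2-\varphi_p^2)\longrightarrow-\Theta'(z),$$
boundedly for $z>0$. The claim proves (4). ∎

## 5. Proof of Theorem 2

In dimension zero, $\mathcal N(W)=e^{-W}$. So assume that $\Gamma$ is connected and has dimension $m\ge1$. In this section $W$ is a variable potential, and $A=-\Delta+W$ has eigenpairs $(\omega_j,\phi_j)$ with $\phi_1>0$.

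Put $\Phi(s)=e^{-A/2}(s,\cdot)\in L^2(\Gamma)$. Then $\mathcal N(W)=|\Phi|^2>0$ and $\Delta_s\Phi=W(s)\Phi-A\Phi$. Hence
$$\tfrac12\Delta\mathcal N(W)=W\mathcal N(W)+|\nabla\Phi|^2-\langle\Phi,A\Phi\rangle. \tag{14}$$

**Step 1: local invertibility and uniqueness.** Fix an even integer $r>m/2$, and let $W\in H^r$. For large $c$, the operator $A+c:H^{j+2}\to H^j$ is an isomorphism for $0\le j\le r$. So $(A+c)^{-r/2-1}:L^2\to H^{r+2}$ depends smoothly on $W$, locally in $W$. By a contour integral, the operators $A^le^{-\tau A}$ on $L^2$ also depend smoothly on $W$ for $\tau>0$.

The embedding $H^{r+2}\subset L^2$ is Hilbert–Schmidt. Splitting the exponential into two factors shows that $e^{-A/2}$ and $Ae^{-A/2}$ depend smoothly on $W$ as Hilbert–Schmidt operators $L^2\to H^{r+2}$. Equivalently, $\Phi$ and $A\Phi$ depend smoothly on $W$ in $H^{r+2}(\Gamma;L^2(\Gamma))$.

Thus $\mathcal N:H^r\to H^{r+2}$ is smooth, and the last two terms of (14) are smooth maps $H^r\to H^{r+1}$. Differentiating (14) gives
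$$(1-\Delta)\mathcal N'(W)w=-2\mathcal N(W)w+\mathcal Cw,$$
with $\mathcal C$ compact on $H^r$. So $\mathcal N'(W):H^r\to H^{r+2}$ is Fredholm of index zero.

By Duhamel's formula, $\mathcal N'(W)w$ is the diagonal of $-\int_0^1e^{-(1-\theta)A}we^{-\theta A}d\theta$. For $w\neq0$,
$$-\langle w,\mathcal N'(W)w\rangle=\sum_{i,j}|\langle\phi_i,w\phi_j\rangle|^2\int_0^1e^{-(1-\theta)\omega_i-\theta\omega_j}d\theta>0 .$$
Hence $\mathcal N'(W)$ is an isomorphism. For smooth $W$, taking $r$ arbitrarily large gives bijectivity on $C^\infty$. Integrating the last inequality along segments shows that $\mathcal N$ is injective.

**Step 2: an a priori bound.** Suppose $W$ is smooth and $\mathcal N(W)=\varrho$. We prove $\|W\|_\infty\le C$, uniformly for $\varrho$ in a compact set of smooth positive functions. By adding a constant to $W$, we may assume $\int\varrho=1$. The weights $p_j=e^{-\omega_j}$ then sum to 1, so $\omega_j\ge0$. Put $\Lambda=3+\|W\|_\infty$.

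*The lowest eigenvalue is bounded.* Let $\Sigma=\sum p_j\omega_j=-\sum p_j\log p_j$ and $T=\sum p_j\|\nabla\phi_j\|_2^2$. Testing $A\ge0$ on $\sqrt\varrho$ gives $\Sigma=T+\int W\varrho\ge T-C$. The Gibbs variational principle gives $\Sigma\le T/2+\log\operatorname{Tr}e^{\Delta/2}$. Thus $\omega_1\le\Sigma\le C$.

*An upper bound for $W$.* Put
$$f_j=\frac{\phi_j}{\sqrt\varrho},\quad\Delta_\varrho=\varrho^{-1}\operatorname{div}(\varrho\nabla),\quad\widehat W=W-\frac{\Delta\sqrt\varrho}{\sqrt\varrho},\quad k=\sum p_j|\nabla f_j|^2 .$$
Then $\Delta_\varrho f_j=(\widehat W-\omega_j)f_j$ and $\sum p_jf_j^2=1$. Applying $\Delta_\varrho$ to the latter identity gives
$$\widehat W=\sum p_j\omega_jf_j^2-k. \tag{15}$$
By (6) and Weyl's law,
$$\sum e^{-\omega_j/\Lambda}(f_j^2+|\nabla f_j|^2)\le C\Lambda^C.$$
For $\omega\ge\ell\ge0$ we have $\omega e^{-\omega}\le Ce^{-\ell/2}e^{-\omega/\Lambda}$. Split the following sums at $\omega_j=\ell:=C_1\log\Lambda$, with $C_1$ large. This gives
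$$\sum p_j\omega_jf_j^2\le\ell+1,\qquad\sum p_j\omega_j|\nabla f_j|^2\le\ell k+1. \tag{16}$$
By (15), $W\le C\log\Lambda$.

*Bounds for the ground state.* We have $f_1\le p_1^{-1/2}\le C$. Since $\|\phi_1\|_2=1$, this implies $\int\phi_1\ge1/C$.

Put $\beta^2=1+\sup W_+$, so that $(-\Delta+\beta^2)\phi_1\ge\phi_1$. The Gaussian lower bound for the heat kernel gives $e^{\tau\Delta}(s,s')\ge ce^{-C/\tau}$ for $\tau\le2$. Integrating against $e^{-\beta^2\tau}$ over $1/\beta\le\tau\le2/\beta$ shows that the kernel of $(-\Delta+\beta^2)^{-1}$ is at least $ce^{-C\beta}$. Consequently,
$$ce^{-C\sqrt{\log\Lambda}}\le f_1\le C. \tag{17}$$

*A bound for $k$.* The map $\mathbf f=(\sqrt{p_j}f_j)_j$ takes values in the unit sphere of $\ell^2(\mathbb N)$, and its first coordinate is positive. We argue as in gradient estimates for harmonic maps into a hemisphere [3].

Sum the Bochner formula for $\Delta_\varrho$ over $j$ with weights $p_j$. The term containing $\nabla\widehat W$ vanishes, because $\sum p_jf_j\nabla f_j=0$. Using (16), we get
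$$\tfrac12\Delta_\varrho k\ge|\nabla^2\mathbf f|^2+(\widehat W-\ell-C)k-1 .$$
The component of $\nabla^2\mathbf f$ along $\mathbf f$ has trace $-k$, so its squared norm is at least $k^2/m$. Since $\nabla\mathbf f\perp\mathbf f$, only the orthogonal component contributes to $\nabla k$. By Cauchy–Schwarz, its squared norm is at least $|\nabla\sqrt k|^2$. Therefore, where $k>0$,
$$\frac{\Delta_\varrho\sqrt k}{\sqrt k}\ge\frac km+\widehat W-\ell-C-\frac1k .$$
At a maximum point of $\sqrt k/f_1$, the left side is at most $\Delta_\varrho f_1/f_1\le\widehat W$. Thus $k\le C\log\Lambda$ at that point, and (17) gives $\sup k\le Ce^{C\sqrt{\log\Lambda}}$.

By (15), $\widehat W\ge-k$. Combining this with the upper bound for $W$ gives $\Lambda\le Ce^{C\sqrt{\log\Lambda}}$. Hence $\Lambda\le C$.

**Step 3: continuity method.** Suppose $\mathcal N(W)=\varrho$ is smooth. By (6) and (14), a bound on $\|W\|_\infty$ gives a bound in $C^{0,1/2}$, and a bound in $C^{k,1/2}$ gives one in $C^{k+1,1/2}$. So every $H^r$ solution is smooth, and Step 2 bounds all its derivatives.

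Consider the equations $\mathcal N(W)=(1-\theta)\mathcal N(0)+\theta\varrho$. The set of $\theta\in[0,1]$ for which a smooth solution exists contains 0. It is open by Step 1 and closed by the bounds just proved. So it contains 1. ∎

## 6. Construction of the expansion

From now on $W=\mathcal N^{-1}(1)$. Bold letters denote formal power series in $\varepsilon$, for example $\mathbf u=\sum\varepsilon^ju_j$. We put $\xi=t/\varepsilon$.

The *data of index $j$* are $u_j\in\mathcal S$, $\mu_j\in\mathbb R$ and $W_j\in C^\infty(\Gamma)$. We start with
$$(u_0,\mu_0,W_0)=(-Q,E,W).$$
Let $v_j$ be harmonic, equal to $-u_j(\cdot,0)$ on $\Gamma$, with zero normal derivative on $\partial\Omega\setminus\Gamma$. Put $\hat u_j=u_j-u_j(\cdot,0)$. We first associate a formal density with arbitrary data, and then choose the data.

### 6.1 Reduction to the boundary

In the collar,
$$J^{1/2}(-\Delta)J^{-1/2}=-\partial_t^2+D(t).$$
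Here $D(t)$ is a smooth family of real, symmetric, second-order elliptic operators on $L^2(\Gamma)$, and $D(0)+\Delta_\Gamma$ is a multiplication operator.

After this conjugation, Taylor expansion turns $-\varepsilon^2\Delta+\mathbf v+\mathbf u-\boldsymbol\mu$ into a series $\mathbf h$ with $h_0=h$, $h_1=\hat u_1-\mu_1$, and
$$h_j=\hat u_j-\mu_j+\sum_{l=1}^j\frac{\xi^l}{l!}\partial_t^lv_{j-l}(s,0)+\frac{\xi^{j-2}}{(j-2)!}D^{(j-2)}(0)\qquad(j\ge2).$$

We use Bloch's perturbation scheme [1]; see [8] for related adiabatic reductions of linear problems. Set $T_0f=\psi f$ and $B_0=0$. For $j\ge1$, define
$$B_j=\sum_{l=1}^jT_0^*h_lT_{j-l},\qquad T_j=h^{-1}\sum_{l=1}^j(T_{j-l}B_l-h_lT_{j-l}). \tag{18}$$
The $B_j$ are differential operators on $\Gamma$. The $T_j$ are differential operators in $s$ whose coefficients lie in $\mathcal S$ and vanish at $\xi=0$. By construction,
$$\mathbf h\mathbf T=\mathbf T\mathbf B,\qquad T_0^*T_j=0\quad(j\ge1).$$
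The operators $T_0,T_1,T_2$ and $B_1$ have order zero. For $T_2$, this holds because $h^{-1}$ annihilates $T_0B_2$ and $D(0)T_0$.

Define
$$A_j=B_{j+2}-(B_{j+2}1)+W_j,$$
where the last two terms act by multiplication. For $j=0$ this is the operator $A_0$ of Theorem 3.

*The operator $A_j$ depends only on data of index at most $j$.* Indeed, data of higher index enter the formula for $B_{j+2}$ only through terms of order zero in $h_{j+2}$, $h_{j+1}$ and $T_{j+1}$. These are composed only with $T_0^*$, $T_0$, $T_1$ and $h_1$, which also have order zero. Their contribution is a multiplication operator, and it cancels in $A_j$.

### 6.2 The formal density

Let $\mathbf S(\tau)$ solve $\partial_\tau\mathbf S=-\mathbf A\mathbf S$ with $\mathbf S(0)=1$. Thus $S_0=e^{-\tau A_0}$ and
$$S_j(\tau)=-\sum_{l=1}^j\int_0^\tau e^{-(\tau-\theta)A_0}A_lS_{j-l}(\theta)\,d\theta. \tag{19}$$
Each $S_j(\tau)$ is smoothing, locally uniformly for $\tau>0$. To see this, iterate (19). Every heat factor is bounded on every Sobolev space, and at least one factor has time at least $\tau/(j+1)$.

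Put
$$\mathbf G=\mathbf T^*\mathbf T,\qquad\mathbf R(\tau)=\mathbf T\,\mathbf S(\tau)\,\mathbf G^{-1}\mathbf T^*.$$
For $\tau>0$, the coefficients $R_j(\tau)$ have smooth, rapidly decreasing kernels. Let $n_j\in\mathcal S$ be the diagonal of $R_j(1)$. We impose three conditions:
$$B_j1=W_{j-2}\quad(j\ge1,\ W_{-1}:=0), \tag{20}$$
$$-\varepsilon^2J\Delta\mathbf u=\mathbf n, \tag{21}$$
$$\int_\Gamma\int_0^\infty\mathbf n\,d\xi\,ds=|\Gamma|. \tag{22}$$
In (21) the operator is expanded in the variables $(s,\xi)$:
$$-\varepsilon^2J\Delta=-\partial_\xi^2+\varepsilon K\partial_\xi\xi\partial_\xi+O(\varepsilon^2).$$
Conditions (21) and (22) hold at order zero, because $n_0=\psi^2\mathcal N(W)=\psi^2$.

### 6.3 Choice of the data

Let $j\ge1$. Call a quantity *known* if it depends only on data of index less than $j$. Let $\sigma_j$ be the diagonal of $S_j(1)$.

The operator $G_j$ is known, since $T_0^*T_j=0$. By (18) and $\mathcal N(W)=1$,
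$$\begin{aligned}T_j&=-h^{-1}(\psi\hat u_j)+\text{known},\\ n_j&=\sigma_j\psi^2-2\psi h^{-1}(\psi\hat u_j)+\text{known}.\end{aligned}$$
So at order $j$, conditions (20)–(22) take the form
$$\mathcal L\hat u_j=\sigma_j\psi^2+F_j,\qquad\langle\psi^2,\hat u_j\rangle_\xi-\mu_j=g_j,\qquad\int_\Gamma\sigma_j=c_j, \tag{23}$$
where $F_j\in\mathcal S$, $g_j\in C^\infty(\Gamma)$ and $c_j\in\mathbb R$ are known.

We first solve (23) with $\sigma_j$ as an independent unknown. By Lemma 6, the first two equations become
$$\hat u_j=\sigma_jZ+\mathcal L^{-1}F_j,\qquad\tfrac23E\,\sigma_j=\mu_j+g_j-\langle Z,F_j\rangle_\xi .$$
The third equation determines $\mu_j$. Set $u_j=\hat u_j-\hat u_j(\cdot,\infty)\in\mathcal S$.

Now $A_j-W_j$ is determined. By (19), the diagonal of $S_j(1)$ equals $\mathcal N'(W)W_j$ plus a smooth function that is already determined. Theorem 2 gives a unique smooth $W_j$ for which this diagonal equals $\sigma_j$. This completes the induction.

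For $j=1$ we have $F_1=-K(\xi U')'$ and $g_1=c_1=0$. Also,
$$-\langle Z,(\xi U')'\rangle=\int\big(U'+\tfrac13\xi U''\big)\xi U'=\tfrac23I .$$
It follows that
$$\int_0^\infty n_1\,d\xi=\sigma_1=-\frac IE(K-\overline K). \tag{24}$$

Finally, (20) says that $\mathbf B=\varepsilon^2\mathbf A$. Thus $\mathbf G\mathbf A=\varepsilon^{-2}\mathbf T^*\mathbf h\mathbf T$ is symmetric, which implies $\mathbf G\mathbf S=\mathbf S^*\mathbf G$. We obtain the formal identities
$$\mathbf R^*=\mathbf R,\qquad\mathbf R(\tau)\mathbf R(\tau')=\mathbf R(\tau+\tau'),\qquad(\varepsilon^2\partial_\tau+\mathbf h)\mathbf R=0. \tag{25}$$

## 7. Proof of Theorem 3(a)–(c)

By Borel's lemma, choose $u^\varepsilon\sim\mathbf u$ in $\mathcal S$ and $\mu^\varepsilon\sim\boldsymbol\mu$ in $\mathbb R$. Let $v^\varepsilon$ be the harmonic function associated with $u^\varepsilon$ as in Section 6. Put
$$P=\varepsilon^{-2}\big(v^\varepsilon+\chi(t)u^\varepsilon(s,t/\varepsilon)\big),\qquad L=H_P-\varepsilon^{-2}\mu^\varepsilon .$$
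The family $P$ is tempered and satisfies the boundary conditions of (1).

Define the contraction $\iota:L^2(\Gamma\times\mathbb R_+)\to L^2(\Omega)$ by
$$\iota F=\chi\,(\varepsilon J)^{-1/2}F(s,t/\varepsilon).$$
Then $\iota^*\iota=\chi(\varepsilon\xi)^2$, $\mathcal U=\iota T_0$, and $\mathcal U^*\mathcal U=1+O(\varepsilon^\infty)$. If $F\in\mathcal S$ vanishes at $\xi=0$, Taylor's formula gives
$$\varepsilon^2L\,\iota F=\iota\sum_{j\le N}\varepsilon^jh_jF+O(\varepsilon^{N+1})\quad\text{in }L^2. \tag{26}$$
The constant is controlled by polynomially weighted $L^2$ norms of the derivatives of $F$ of order at most two.

**Lemma 7.** *For small $\varepsilon$ we have $L\ge-C$. For each $\tau>0$,*
$$\|e^{-\tau L}-\mathcal Ue^{-\tau A_0}\mathcal U^*\|=O(\varepsilon^{1/3}).$$

*Proof.* We first show that for each $F\in H^1_0(\Omega)$ there is $f\in H^1(\Gamma)$ with
$$\langle F,LF\rangle+C\|F\|^2\ge c\big(\|f\|_{H^1}^2+\varepsilon^{-2}\|F-\mathcal Uf\|^2\big). \tag{27}$$
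Take fixed smooth $\chi_1,\chi_2\ge0$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ near $\Gamma$ and $\chi_1$ is supported in $\{t<t_0\}$. Localizing the quadratic form produces an error $O(\|F\|^2)$. On the support of $\chi_2$, the potential of $L$ is at least $\kappa^2/(2\varepsilon^2)$. On the support of $\chi_1$, it equals
$$\varepsilon^{-2}(U-E)+\varepsilon^{-1}h_1+O(1+\xi).$$

Write $\chi_1F=\iota\Psi$, with $\Psi$ supported in $\{\xi\le t_0/\varepsilon\}$. Decompose $\Psi=\psi f+\Psi^\perp$ with $f=T_0^*\Psi$. The quadratic form of $\chi_1F$ has four parts.

- By Proposition 5, the part $\varepsilon^{-2}h$ contributes at least $\kappa^2\varepsilon^{-2}\|\Psi^\perp\|^2$.
- By ellipticity, $D(t)$ contributes at least $c\|\nabla_s\Psi\|^2-C\|\Psi\|^2$, and $\|\nabla_s\Psi\|\ge\|\nabla f\|$.
- Since $h_1$ is bounded and $T_0^*h_1T_0=B_1=0$, the part $\varepsilon^{-1}h_1$ is $O\big(\varepsilon^{-1}(\|f\|\|\Psi^\perp\|+\|\Psi^\perp\|^2)\big)$.
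- The remainder $O(1+\xi)$ contributes $O(\|f\|^2+\varepsilon^{-1}\|\Psi^\perp\|^2)$.

The last two parts are absorbed by the first and by $C\|F\|^2$. Since $F-\mathcal Uf=(1-\chi_1)F+\iota\Psi^\perp$ and $1-\chi_1\le\chi_2$, we obtain (27). In particular $L\ge-C$.

Let $\Pi$ be the spectral projection of $A_0$ onto $(-\infty,\varepsilon^{-2/3}]$. Apply (27) to $F=e^{-\tau L}F_0$ with $\|F_0\|=1$. The left side is bounded, so $F=\mathcal Uf+O(\varepsilon)$ and $\|f-\Pi f\|=O(\varepsilon^{1/3})$. Thus $(1-\mathcal U\Pi\mathcal U^*)e^{-\tau L}=O(\varepsilon^{1/3})$. Taking adjoints gives
$$e^{-\tau L}=e^{-\tau L}\mathcal U\Pi\mathcal U^*+O(\varepsilon^{1/3}). \tag{28}$$

Put $\mathcal U_2=\iota(T_0+\varepsilon T_1+\varepsilon^2T_2)=\mathcal U+O(\varepsilon)$. Since $B_1=0$ and $B_2=A_0$, formula (26) gives
$$\|(L\mathcal U_2-\mathcal U_2A_0)f\|\le C\varepsilon\|f\|_{H^2}.$$
We have $\|\Pi\|_{L^2\to H^2}=O(\varepsilon^{-2/3})$. Duhamel's formula therefore yields
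$$(e^{-\tau L}\mathcal U-\mathcal Ue^{-\tau A_0})\Pi=O(\varepsilon^{1/3}).$$
Combining this with (28) and $e^{-\tau A_0}(1-\Pi)=O(\varepsilon^\infty)$ proves the lemma. ∎

The semigroup property improves this estimate to any order. Put
$$\mathcal R_N(\tau)=\iota\sum_{j\le N}\varepsilon^jR_j(\tau)\,\iota^*.$$

**Lemma 8.** *Fix $\tau>0$ and $N'$. For all sufficiently large $N$, the kernel of $e^{-\tau L}-\mathcal R_N(\tau)$ is $O(\varepsilon^{N'})$, uniformly on $\Omega\times\Omega$.*

*Proof.* By (25) and (26), $\mathcal R_N$ is self-adjoint and
$$(\partial_\theta+L)\mathcal R_N(\theta)=O(\varepsilon^{N-1}),\qquad\mathcal R_N(\theta)\mathcal R_N(\theta')=\mathcal R_N(\theta+\theta')+O(\varepsilon^{N+1}).$$
These estimates hold in operator norm, locally uniformly for positive times.

Set $\theta=\tau/(3N)$, $\mathcal R=\mathcal R_N(\theta)$ and $\mathcal D=e^{-\theta L}-\mathcal R$. Since $L\ge-C$, Duhamel's formula on $[\theta,2\theta]$ gives
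$$e^{-\theta L}\mathcal R=\mathcal R_N(2\theta)+O(\varepsilon^{N-1})=\mathcal R^2+O(\varepsilon^{N-1}).$$
Hence $\mathcal D\mathcal R=O(\varepsilon^{N-1})$. Taking adjoints gives $\mathcal R\mathcal D=O(\varepsilon^{N-1})$. Lemma 7 gives $\mathcal D=O(\varepsilon^{1/3})$. Therefore
$$e^{-\tau L}=(\mathcal R+\mathcal D)^{3N}=\mathcal R^{3N}+\mathcal D^{3N}+O(\varepsilon^{N-1})=\mathcal R_N(\tau)+O(\varepsilon^{N-1}).$$

By (6) and $L\ge-C$, the kernel of $e^{-\tau L}$ is tempered. The kernel of $\mathcal R_N(\tau)$ has $C^1$ norm $O(\varepsilon^{-2})$. So their difference has $C^1$ norm $O(\varepsilon^{-q})$, with $q$ independent of $N$. Testing against indicator functions of balls of radius $\delta$, intersected with $\Omega$, bounds its supremum by
$$C_N\big(\varepsilon^{N-1}\delta^{-d}+\delta\varepsilon^{-q}\big).$$
Take $\delta=\varepsilon^{N/(d+1)}$ and $N$ large. ∎

The diagonal of $\mathcal R_N(1)$ is $\chi^2(\varepsilon J)^{-1}\sum_{j\le N}\varepsilon^jn_j$. Lemma 8, (21) and (22) therefore give
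$$e^{-L}(x,x)=-\varepsilon^3\Delta P(x)+O(\varepsilon^\infty),\qquad\operatorname{Tr}e^{-L}=|\Gamma|+O(\varepsilon^\infty),$$
where the first estimate is uniform in $x$. Thus $n[P]+\varepsilon^3\Delta P=O(\varepsilon^\infty)$ uniformly. By Lemma 4, $V_\varepsilon-P$ is negligible. This proves (a).

It follows that $n[V_\varepsilon]=-\varepsilon^3\Delta V_\varepsilon$ has the expansion $(\varepsilon J)^{-1}\mathbf n$ for $t\le t_0$. Integrating in $t$ and using (24) proves (b).

Lemma 8 with $\tau=1/2$ gives $e^{-L/2}=\mathcal Ue^{-A_0/2}\mathcal U^*+O(\varepsilon)$ in Hilbert–Schmidt norm. Squaring gives $e^{-L}=\mathcal Ue^{-A_0}\mathcal U^*+O(\varepsilon)$ in trace norm. By Duhamel's formula, adding the negligible potential $V_\varepsilon-P$ to $L$ changes $e^{-L}$ by $O(\varepsilon^\infty)$ in trace norm. This proves (c). ∎

## 8. Proof of Theorem 3(d)

**The one-level expansion.** We repeat the construction of Section 6 with the following changes. Replace the unknowns $W_j$ by a series $\mathbf f=1+\sum_{j\ge1}\varepsilon^jf_j$ with $f_j\in C^\infty(\Gamma)$. Set $\mathbf n=(\mathbf T\mathbf f)^2$, and replace (20) by $\mathbf B\mathbf f=0$.

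At order $j$, the last condition says that $B_j1$ equals a known function. Also,
$$n_j=2f_j\psi^2-2\psi h^{-1}(\psi\hat u_j)+\text{known}.$$
We again obtain a system of the form (23), now with $\sigma_j=2f_j$, and we solve it as before. At order one it is the same system, so $u_1$, $\mu_1$ and $\sigma_1$ are unchanged. In this construction $B_1=0$ and $B_2=-\Delta_\Gamma$.

Define $P$ and $L$ from the new data. The proof of Lemma 7 used (20) only through $B_1=0$ and $B_2=A_0$. So the lemma holds with $-\Delta_\Gamma$ in place of $A_0$. Since $\Gamma$ is connected, the second eigenvalue of $L$ is bounded below by a positive constant for small $\varepsilon$.

Let $F_N$ be the image under $\iota$ of the series $\mathbf T\mathbf f$ truncated at order $N$. By (26) and (22),
$$\|LF_N\|=O(\varepsilon^{N-1}),\qquad\|F_N\|^2=|\Gamma|+O(\varepsilon^{N+1}).$$
The component of $F_N$ orthogonal to the ground state is therefore $O(\varepsilon^{N-1})$. Hence $\tilde n[P]=F_N^2+O(\varepsilon^{N-1})$ in $L^1$. By (21) and Lemma 4, $\tilde V_\varepsilon-P$ is negligible.

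**Comparison at order two.** In both constructions, $T_1$ and $T_2$ are multiplication by functions $\theta_1$ and $\theta_2$, and $\theta_1$ is the same in both. In each case,
$$n_2=(\text{a function of }s)\,\psi^2+2\psi\theta_2+2\sigma_1\psi\theta_1+\theta_1^2 .$$
Let $w$ and $\mu$ be the differences of $\hat u_2$ and of $\mu_2$ between the full and the one-level constructions. The two values of $B_21$ are $W$ and $0$. Subtracting the equations of order two gives, for some $\sigma\in C^\infty(\Gamma)$,
$$\mathcal Lw=\sigma\psi^2,\qquad\langle\psi^2,w\rangle_\xi-\mu=W,\qquad\int_\Gamma\sigma=0 .$$
By (8),
$$w=\frac3{2E}(W-\overline W)Z.$$
The difference of the two harmonic functions $v_2$ thus has boundary value
$$w(s,\infty)=\frac{U_\infty}E(W-\overline W)\quad\text{on }\Gamma.$$
The terms of index 0 and 1 in the two expansions coincide. On compact subsets of $\Omega$, the boundary layer terms are negligible and the terms of index at least 3 contribute $O(\varepsilon)$. This proves (d). ∎
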